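\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\swap}{\mathtt{swap}}
\newcommand{\equal}{\mathtt{equal}}
\newcommand{\covers}{\mathtt{covers}}
\newcommand{\fwd}{\mathtt{forward}}
\newcommand{\back}{\mathtt{backward}}
\newcommand{\first}{\mathtt{first}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Dynamic Equality of Linked Structures in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
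Consider $n$ labeled records, each with a constant number of pointer fields, such that no two
records point to the same record through the same field. We study how to maintain them under
three kinds of operations:
\begin{itemize}
\item setting or clearing a pointer,
\item changing a label,
\item $\equal(u,v)$, which asks whether the structure linked to $u$ is isomorphic to the
structure linked to $v$, with $u$ mapped to $v$.
\end{itemize}
For lists and trees, equality tests with polylogarithmic time per operation have been known since
the 1990s. For structures with arbitrary cycles, we know of no earlier method that is faster than
a linear-time traversal. We give a Monte Carlo data structure that performs every operation in
$\Ot(n^{2/3})$ worst-case time, even against an adaptive adversary. More generally, for every
$r\le\sqrt n$ we obtain update time $\Ot(r^2)$ and query time $\Ot(n/r)$.

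No assumption is made about separators, genus, expansion or symmetry. In particular, the same
bounds hold for isomorphism of rooted maps on arbitrary surfaces under edge insertions, deletions
and contractions. They also hold for equality, inclusion and normality of finite-index subgroups
of a free group given by changing coset tables.
\end{abstract}

\section{Introduction}

Suppose that two surface meshes are being edited. An edit flips an edge, inserts or removes one,
or glues two sides together, possibly changing the topology. From time to time we pick a half-edge
in each mesh and ask whether the meshes are now copies of each other, with the chosen half-edges
in correspondence. The same question arises whenever a program compares two mutable, doubly linked
objects by content rather than by address. It is easy to answer in linear time by traversing both
objects in lockstep. Can the traversal be avoided?

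For sequences it can. A sequence has an intrinsic order, and an edit rearranges that order in
only a few places. A structure with cycles has no comparably stable order: changing one pointer
can reshuffle the whole breadth-first or depth-first traversal, and so can moving the starting
point. We show that both updates and equality tests can nevertheless be performed in truly
sublinear time, provided that every pointer can also be followed backwards in a unique way.

\subsection{Our Results}

Throughout the paper, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

\paragraph{Dynamic Equality Testing}
Sundar and Tarjan~\cite{ST94} maintained sequences under equality tests with update time roughly
$\sqrt n$. Mehlhorn, Sundar and Uhrig~\cite{MSU97} made it polylogarithmic, and Alstrup, Brodal
and Rauhe~\cite{ABR00} improved it further. Cheng and Ng~\cite{CN96} obtained polylogarithmic
bounds for isomorphism of dynamic trees. We allow any graph of links and achieve $\Ot(n^{2/3})$
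worst-case time per operation, using $\Ot(n^{5/3})$ space and initialization time
(Theorem~\ref{thm:main} and Corollary~\ref{cor:records}). As far as we know, this is the first
$o(n)$ bound for the problem.

\paragraph{Maps on Surfaces}
Static isomorphism of maps can be tested in linear time on every fixed surface~\cite{KMNZ20}. For
unbounded genus it is a case of the simultaneous conjugacy problem for permutations, studied by
Brodnik, Malni\v{c} and Po\v{z}ar~\cite{BMP20}. In the dynamic setting, Etessami~\cite{Ete98},
Mehta~\cite{Meh14} and, recently, Datta et al.~\cite{DKTVZ26} maintained isomorphism of trees,
3-connected planar graphs and all planar graphs, respectively. These algorithms take constant
parallel time with polynomially many processors, and they do not give sublinear sequential time.
We test isomorphism of \emph{rooted} maps of any genus and any vertex degrees in $\Ot(n^{2/3})$
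time per operation (Corollary~\ref{cor:maps}).

\paragraph{Subgroups of Free Groups}
A tuple of $d$ permutations is a coset table. It associates with each point a finite-index
subgroup of the free group of rank $d$, namely its stabilizer. Within the same bounds we test
these subgroups for equality, inclusion and normality while the table changes
(Corollary~\ref{cor:groups}).

\medskip
Our queries specify one pair of corresponding nodes. We do not solve the unrooted version, in
which this pair has to be found, and we do not claim that the exponent $2/3$ is optimal.

\subsection{Related Techniques}

Randomized signature schemes for sequences~\cite{MSU97} make their random choices once and apply
them everywhere, so that equal sequences receive equal representations. We follow this principle,
but the shared random object is a word that tells every node how to walk.

That a short random walk sees many vertices was shown by Barnes and Feige~\cite{BF96};
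Lemma~\ref{lem:range} is a version of this fact. Connecting randomly sampled vertices by such walks
goes back to the time-space trade-off for connectivity by Broder et al.~\cite{BKRU94}. Random walks
have also been maintained in dynamic graphs~\cite{DGGP19,PSYZ26}. There the walks are drawn
independently. Ours must be identical in isomorphic components, so they all follow the same word.
This also makes the number of walks that meet an updated node bounded in the worst case.

The test itself is a form of gap amplification by powering, as in Dinur's proof of the PCP
theorem~\cite{Din07}; see also Raghavendra and Schramm~\cite{RS14} for lazy walks and the expansion
of sets. We cannot first turn our graph into an expander, so we use an estimate that needs only
connectivity. To pass from an expectation to a constant probability, we use the stopping-time
argument behind the inequality of Hoffmann-J{\o}rgensen~\cite{HJ74}.

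\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} outlines the solution.
Section~\ref{sec:walks} contains the probabilistic estimates. The two components of the data
structure are developed in Sections~\ref{sec:index} and~\ref{sec:navigation}, and
Section~\ref{sec:queries} combines them. Labels, null pointers, maps and subgroups are treated in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with words of $\Theta(\log n)$ bits and access to uniformly random integers.
An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$,
where the constant $c$ can be chosen in advance.

A \emph{structure} is a finite set $V$ of \emph{nodes} with permutations $\pi_1,\dots,\pi_d$ of
$V$. The structure that we maintain has $n$ nodes, and $d$ is at most polylogarithmic in $n$.
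Nodes $x$ and $\pi_i(x)$ are \emph{adjacent}, and $\comp(x)$ is the connected component of $x$.

A \emph{homomorphism from $u$ to $v$} is a function $\varphi:\comp(u)\to\comp(v)$ such that
$\varphi(u)=v$ and $\varphi(\pi_i(x))=\pi_i(\varphi(x))$ for all $x$ and $i$. It is an
\emph{isomorphism} if it is bijective. Until Section~\ref{sec:applications} we consider the
following operations:
\begin{itemize}
\item $\swap(i,x,y)$, for $x\ne y$, exchanges the values $\pi_i(x)$ and $\pi_i(y)$,
\item $\covers(u,v)$ tests whether there is a homomorphism from $u$ to $v$,
\item $\equal(u,v)$ tests whether there is an isomorphism from $u$ to $v$.
\end{itemize}

Let $\Sigma$ be an alphabet of $4d$ letters: one standing for each $\pi_i$, one for each
$\pi_i^{-1}$, and $2d$ standing for the identity. We put $p=1/(4d)$. For a word $w$ over $\Sigma$,
the node reached from $x$ by applying the letters of $w$ from left to right is denoted by
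$x\cdot w$. The function $x\mapsto x\cdot w$ is a permutation, and $w^{-1}$ denotes a word that
undoes $w$ letter by letter. We write $w[..t]$ for the prefix of length $t$ and $w[s..t]$ for the
letters at positions $s,\dots,t$. The \emph{trajectory} of $x$ is the sequence of nodes
$x\cdot w[..t]$ for $t=0,\dots,|w|$. A \emph{random word} has independent, uniformly distributed
letters.

A homomorphism from $u$ to $v$ must send $u\cdot w$ to $v\cdot w$, so there is at most one. In
particular, homomorphisms from $u$ to $v$ and from $v$ to $u$ are inverse to each other. This gives
the following.

\begin{fact}\label{fact:both}
$\equal(u,v)$ holds if and only if both $\covers(u,v)$ and $\covers(v,u)$ hold.
\end{fact}

Let $P(x,y)$ be the probability that a random letter takes $x$ to $y$. The matrix $P$ is symmetric
and stochastic. Since half of the letters act as the identity, its eigenvalues lie in $[0,1]$.
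Moreover, $P(x,y)\ge p$ for adjacent $x$ and $y$. The \emph{energy} of a real function $g$ on the
nodes is
\[
\En(g)=\langle g,(I-P)g\rangle=\sum_{\{x,y\}}P(x,y)\,(g(x)-g(y))^2 .
\]
Keeping only the terms along a path and applying the Cauchy--Schwarz inequality, we obtain:

\begin{fact}\label{fact:path}
If $x$ and $y$ are joined by a simple path with $L\ge1$ edges, then
$\En(g)\ge p\,(g(x)-g(y))^2/L$.
\end{fact}

Apart from balanced search trees, we need one known data structure.

\begin{theorem}[Kapron, King and Mountjoy~\cite{KKM13}]\label{thm:kkm}
One can maintain a forest contained in an $n$-vertex undirected graph, under edge insertions and
deletions, in $\Ot(1)$ worst-case time per update. For any sequence of polynomially many updates
that is independent of the random bits of the data structure, w.h.p.\ the forest is a spanning
forest at all times. The space is $\Ot(n+m)$, where $m$ is the number of edges.
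\end{theorem}

\section{Overview of Our Result}\label{sec:overview}

Fix an integer $r$ with $1\le r\le\sqrt n$. A component is \emph{large} if it has at least $r$
nodes. Other components can be traversed within our query time, so consider a query $\covers(u,v)$
in which $U=\comp(u)$ is large.

\subsection{The Pair Structure}

The lockstep traversal from $u$ and $v$ explores the set
\[
C=\{(u\cdot w,\;v\cdot w): w\in\Sigma^*\}.
\]
With the permutations acting on both coordinates, $C$ is itself a connected structure. We call it
the \emph{pair structure}. It is used in the analysis only. For $x\in U$, the \emph{fiber} over $x$
consists of the pairs in $C$ whose first coordinate is $x$.

\begin{lemma}\label{lem:fibers}
All fibers have the same size $q\ge1$. A homomorphism from $u$ to $v$ exists if and only if $q=1$,
and in that case $C$ is its graph.
\end{lemma}

\begin{proof}
A word $w$ maps the fiber over $x$ bijectively onto the fiber over $x\cdot w$, and $U$ is connected.
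If $q=1$, then $C$ is the graph of a function. This function is a homomorphism because $C$ contains
$(u,v)$ and is closed under every $\pi_i$. Conversely, the graph of a homomorphism contains all
pairs $(u\cdot w,v\cdot w)$, which forces $q=1$.
\end{proof}

\begin{definition}
A \emph{section} is a function $\sigma$ on $U$ such that $(x,\sigma(x))\in C$ for all $x\in U$. A
node $x\in U$ is a \emph{witness} for $\sigma$ and a word $w$ if
$\sigma(x\cdot w)\ne\sigma(x)\cdot w$.
\end{definition}

If the homomorphism exists, it is the only section and there are no witnesses. Otherwise the graph
of any section occupies at most half of $C$, and the witnesses correspond to the pairs that $w$
moves out of this graph.

\subsection{Finding and Testing a Section}

A query has two stages. The first one constructs some section $\sigma$. We cannot afford to write
it down, so we compute it only on $\Ot(n/r)$ randomly chosen \emph{landmarks}. A random walk of
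length $\Ot(r^2)$ leads from any node to a landmark, and retracing this walk on the side of $v$
gives any other value of $\sigma$.

The second stage looks for a witness. For a single letter there may be only one or two, which we
have no hope of finding. We prove that for a random word of length $O(r^2)$ there are
$\Omega(r/d)$ witnesses with probability $\Omega(1/d)$, whatever the section is. Hence it suffices
to store a few such words and inspect $\Ot(n/r)$ random nodes for each of them.

Both stages have to follow long words from nodes that are not known before the query. We therefore
store the trajectories of all nodes. As letters act by permutations, exactly one trajectory
occupies a given node at a given time. Consequently, an update changes only $\Ot(r^2)$ steps of the
stored trajectories. The choice $r=\lfloor n^{1/3}\rfloor$ balances the two costs.

\section{Short Random Walks}\label{sec:walks}

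The lemmas of this section hold for every connected structure with $d$ permutations. We apply the
first one to $U$ and the other two to $C$. We write $\ell=r^2$ and $A=\sqrt{8/p}$.

\subsection{Visiting Many Nodes}

\begin{lemma}\label{lem:range}
Let $x$ be a node of a connected structure with at least $r$ nodes, and let $w$ be a random word
of length $\ell$. With probability at least $1/2$, the trajectory of $x$ contains at least $r/(4A)$
distinct nodes.
\end{lemma}

\begin{proof}
We first show that every node $y$ satisfies
\begin{equation}\label{eq:returns}
\gamma:=\sum_{t=0}^{\ell-1}P^t(y,y)\le Ar .
\end{equation}
Let $\delta_y$ be the indicator of $y$, and let $g=\sum_{t=0}^{\ell-1}P^t\delta_y$. The function
$g$ is non-negative, its values sum to $\ell$, and $g(y)=\gamma$. Hence fewer than $2\ell/\gamma$
nodes have a value above $\gamma/2$. Also,
$\En(g)=\langle g,\delta_y-P^\ell\delta_y\rangle\le\gamma$.

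If all values exceed $\gamma/2$, then $r<2\ell/\gamma$, so $\gamma<2r\le Ar$. Otherwise take a
shortest path from $y$ to a node of value at most $\gamma/2$. All its nodes except the last have a
value above $\gamma/2$, so it has $L<2\ell/\gamma$ edges. Fact~\ref{fact:path} yields
\[
\gamma\ge\En(g)\ge\frac{p\gamma^2}{4L}>\frac{p\gamma^3}{8\ell},
\]
and \eqref{eq:returns} follows.

Now let $x_t=x\cdot w[..t]$, and let $X$ be the number of ordered pairs
$(s,t)\in\{0,\dots,\ell-1\}^2$ with $x_s=x_t$. Conditioning on the position at the earlier of the
two times and using \eqref{eq:returns}, we get $\Ex X\le2\ell Ar$. By Markov's inequality,
$X\le4\ell Ar$ with probability at least $1/2$. By the Cauchy--Schwarz inequality, the number of
distinct nodes among $x_0,\dots,x_{\ell-1}$ is at least $\ell^2/X$, which is then at least
$r/(4A)$.
\end{proof}

\subsection{Leaving a Set}

For the rest of this section, $C$ is a connected structure and $S$ is a set of its nodes with
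$r\le|S|\le|C|/2$. For a word $w$ we define
\[
N(w)=|\{z\in S: z\cdot w\notin S\}| .
\]

\begin{lemma}\label{lem:escape}
A random word $w$ of length $2\ell$ satisfies $\Ex N(w)\ge pr/8$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of $S$, let $g=P^\ell\chi$, and let $\mu=\Ex N(w)$. The values of $g$
lie in $[0,1]$ and sum to $|S|$. Therefore
\begin{equation}\label{eq:mu}
\mu=\langle\chi,(I-P^{2\ell})\chi\rangle=|S|-\langle g,g\rangle=\sum_{z\in C}g(z)(1-g(z)).
\end{equation}
Every $\lambda\in[0,1]$ satisfies
$1-\lambda^{2\ell}=(1-\lambda)\sum_{j=0}^{2\ell-1}\lambda^j\ge2\ell(1-\lambda)\lambda^{2\ell}$.
Expanding $\chi$ in an orthonormal eigenbasis of $P$, we deduce that
\begin{equation}\label{eq:energy}
\mu\ge2\ell\,\langle\chi,P^{2\ell}(I-P)\chi\rangle=2\ell\,\En(g).
\end{equation}

If $g\le3/4$ everywhere, then \eqref{eq:mu} gives $\mu\ge|S|/4\ge r/4$, and we are done. Otherwise
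some node has a value above $3/4$. Some other node has a value at most $1/2$, because the average
value is $|S|/|C|\le1/2$. Take a shortest path between nodes of these two kinds, and let $L$ be its
number of edges. Its $L-1$ inner nodes have values in $(1/2,3/4]$, so each contributes at least
$3/16$ to \eqref{eq:mu}. Thus, if $L>r$, then $\mu\ge3r/16\ge pr/8$. If $L\le r$, then
\eqref{eq:energy} and Fact~\ref{fact:path} give $\mu\ge2\ell\cdot p/(16L)\ge pr/8$.
\end{proof}

\subsection{Probes}

All nodes follow the same word, so their moves may be strongly correlated. Since we can store only
a few words, a bound on the expectation is not enough. We get a bound on the probability by also
choosing the length at random.

\begin{definition}
A \emph{probe} is a random word whose length is uniformly distributed in $\{1,\dots,4\ell\}$.
\end{definition}

\begin{lemma}\label{lem:probe}
A probe $w$ satisfies $N(w)>pr/64$ with probability at least $p/4$.
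\end{lemma}

\begin{proof}
A permutation moves as many nodes into $S$ as out of it, so $N(w^{-1})=N(w)$. If $z\in S$ and
$z\cdot ww'\notin S$, then either $w$ moves $z$ out of $S$, or $w'$ moves $z\cdot w$ out of $S$. As
$z\mapsto z\cdot w$ is injective, this proves the first of the inequalities
\begin{equation}\label{eq:triangle}
N(ww')\le N(w)+N(w'),\qquad N(w)\le N(ww')+N(w').
\end{equation}
The second one is the first applied to the words $ww'$ and $(w')^{-1}$.

Put $a=pr/32$ and $T=2\ell$. Let $\omega$ be an infinite random word, and let $\tau$ be the least
$t$ with $N(\omega[..t])>a$, or $\infty$ if there is none. We claim that
\begin{equation}\label{eq:stop}
\Prob(\tau\le T)\ge p .
\end{equation}
If some letter $e$ has $N(e)>a$, then already $\tau=1$ with probability at least $p$. So assume
that $N(e)\le a$ for all letters, and suppose that $\Prob(\tau\le T)\le1/2$. Cut $\omega$ into
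\emph{phases}, each being the shortest prefix of the remaining word on which $N$ exceeds $a$. By
\eqref{eq:triangle}, $N$ is at most $2a$ on a complete phase, and it is at most $a$ on any proper
prefix of a phase. Let $J$ be the number of phases completed within the first $T$ letters. The
letters that follow a complete phase are independent of the past, and $J\ge j$ requires each of the
first $j$ phases to have length at most $T$. Hence $\Prob(J\ge j)\le2^{-j}$ and $\Ex J\le1$. Using
\eqref{eq:triangle} again, we get
\[
\Ex N(\omega[..T])\le2a\,\Ex J+a\le3a<pr/8,
\]
contrary to Lemma~\ref{lem:escape}. Thus $\Prob(\tau\le T)>1/2\ge p$, which proves \eqref{eq:stop}.

Let $f$ be the probability that a probe has $N>a/2$. Consider a random word whose length is uniform
on some $T$ of the $2T$ values $1,\dots,2T$. Such a word has $N>a/2$ with probability at most $2f$.
Draw $s$ uniformly from $\{T+1,\dots,2T\}$, independently of $\omega$. If $\tau\le T$, then by
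\eqref{eq:triangle}
\[
a<N(\omega[..\tau])\le N(\omega[..s])+N(\omega[\tau+1..s]),
\]
so one of the two terms on the right exceeds $a/2$. The word $\omega[..s]$ is of the kind just
considered. Conditioned on $\tau=t\le T$, so is the word $\omega[t+1..s]$. Therefore
$p\le\Prob(\tau\le T)\le4f$.
\end{proof}

\section{Following a Fixed Word}\label{sec:index}

Fix a word $w$ of length $L\le n^{O(1)}$ and a set $Z\subseteq V$. The \emph{index} of $w$ answers
the following queries about the current structure, where $0\le t\le L$:
\begin{itemize}
\item $\fwd(x,t)$ returns $x\cdot w[..t]$,
\item $\back(y,t)$ returns $y\cdot(w[..t])^{-1}$,
\item $\first(x)$ returns the least $t$ with $x\cdot w[..t]\in Z$, if there is one.
\end{itemize}

\begin{lemma}\label{lem:index}
The index can be built in $\Ot(nL)$ time and space. It answers queries in $\Ot(1)$ time and
processes a $\swap$ in $\Ot(L)$ time, deterministically and in the worst case. During a $\swap$ it
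lists at most $2L$ nodes, among which are all nodes whose trajectories have changed.
\end{lemma}

\begin{proof}
Create an item $(x,t)$ for every $x\in V$ and $0\le t\le L$. For $t\ge1$, link $(x,t-1)$ to
$(x\cdot w_t,t)$, where $w_t$ is the $t$-th letter of $w$. Since letters act as permutations, the
items form $n$ disjoint paths, and the path starting at $(x,0)$ spells the trajectory of $x$. We
keep each path in a balanced search tree ordered by $t$, with parent pointers, that supports split
and join in logarithmic time. Each tree node records whether its subtree contains an item $(z,t)$
with $z\in Z$. An array gives direct access to every item.

A query starts at the item $(x,0)$ or $(y,t)$ and climbs to the root of its tree. It then descends
to position $t$, to position $0$, or to the leftmost item with a node of $Z$, respectively.

Consider $\swap(i,x,y)$, and let $x'=\pi_i(x)$ and $y'=\pi_i(y)$ before the update. The update
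exchanges the values of $\pi_i$ at $x$ and $y$, as well as the values of $\pi_i^{-1}$ at $x'$ and
$y'$. We go through $t=1,\dots,L$. If $w_t$ stands for $\pi_i$, we exchange the parts of the paths
that follow the items $(x,t-1)$ and $(y,t-1)$. If $w_t$ stands for $\pi_i^{-1}$, we do the same with
$(x',t-1)$ and $(y',t-1)$. No other link changes. In either case the two items lie on different
paths, so an exchange takes two splits and two joins. We list the starting nodes of both paths. A
path that takes part in no exchange remains as it was.
\end{proof}

\section{Navigating through the Structure}\label{sec:navigation}

\subsection{Landmarks}

Let $k=\Theta(\log n)$ be an integer, with a sufficiently large constant factor. At initialization
we draw $\lceil4Akn/r\rceil$ nodes independently and uniformly. They are the \emph{landmarks}, and
their set is denoted by $Z$. Independently, we draw a random word $\eta$ of length $k\ell$. Neither
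$Z$ nor $\eta$ ever changes. In this section $\fwd$, $\back$ and $\first$ refer to the index of
$\eta$ with the set $Z$.

If the trajectory of $x$ meets $Z$, we put $t(x)=\first(x)$ and call $h(x)=x\cdot\eta[..t(x)]$ the
\emph{home} of $x$. The home lies in $\comp(x)$, and a landmark is its own home.

\begin{lemma}\label{lem:homes}
For any fixed structure, w.h.p.\ every node of every large component has a home.
\end{lemma}

\begin{proof}
Fix such a node $x$ and cut $\eta$ into $k$ words of length $\ell$. Lemma~\ref{lem:range} applies
to each of them, whichever node the previous ones have led to. So, except with probability $2^{-k}$,
the trajectory of $x$ has at least $r/(4A)$ distinct nodes. In that case it misses $Z$ with
probability at most $(1-r/(4An))^{4Akn/r}\le e^{-k}$. A union bound over $x$ completes the proof.
\end{proof}

We define the \emph{landmark graph} $Q$ on $Z$. Whenever $x$ and $\pi_i(x)$ have homes and these
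are distinct, $Q$ has the edge $\{h(x),h(\pi_i(x))\}$, and we call $(x,i)$ a \emph{representative}
of this edge. For every edge we keep the list of its representatives, accessible through a search
tree. We also maintain a forest $F$ in $Q$ using Theorem~\ref{thm:kkm}, treating the nodes outside
$Z$ as isolated vertices.

\begin{lemma}\label{lem:graph}
The values $t(x)$ and $h(x)$, the graph $Q$ and the forest $F$ can be initialized in $\Ot(nr^2)$
time and maintained in $\Ot(r^2)$ worst-case time per $\swap$.
\end{lemma}

\begin{proof}
To initialize, we build the index, query it for every node, and insert at most $dn$ edges. During a
$\swap$, the index lists at most $2k\ell$ nodes, and only their values $t(x)$ and $h(x)$ can change.
A listed node $x$ affects the $2d$ pairs $(x,i)$ and $(\pi_i^{-1}(x),i)$. Two more pairs are affected
by the $\swap$ itself. We remove each affected pair from its old list, if any, and add it to its new
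list, if any. An edge of $Q$ is deleted when its list becomes empty and inserted when its list
becomes non-empty. Altogether there are $O(dk\ell)$ steps, each taking $\Ot(1)$ time.
\end{proof}

\subsection{Constructing a Section}

We say that the navigation is \emph{healthy} if $F$ is a spanning forest of $Q$ and all nodes of
large components have homes.

\begin{lemma}\label{lem:section}
Let $U=\comp(u)$ be large, and let $C$ be the pair structure of $u$ and $v$. In $\Ot(n/r)$ time we
can construct a partial function $\sigma$ such that:
\begin{enumerate}
\item[(a)] for any $x\in V$, in $\Ot(1)$ time we can compute $\sigma(x)$ or find that it is
undefined,
\item[(b)] $(x,\sigma(x))\in C$ whenever $\sigma(x)$ is defined,
\item[(c)] if the navigation is healthy, then $\sigma$ is defined on all of $U$, so it is a section.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ has no home, we leave $\sigma$ undefined everywhere. Otherwise we set
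\[
\sigma(h(u))=\fwd(v,t(u))
\]
and traverse the tree of $F$ that contains $h(u)$. For each edge we take one representative $(x,i)$
and let $y=\pi_i(x)$. If the edge is traversed from $h(x)$ to $h(y)$, we set
\[
\sigma(h(y))=\fwd\Big(\pi_i\big(\back(\sigma(h(x)),t(x))\big),\;t(y)\Big).
\]
In the other direction, we exchange the roles of $x$ and $y$ and use $\pi_i^{-1}$. This takes
$\Ot(|Z|)=\Ot(n/r)$ time, and we store the computed values in a search tree. For any other node $x$
whose home has been visited, we define
\[
\sigma(x)=\back(\sigma(h(x)),t(x)),
\]
and compute this value only on demand. This proves (a).

Each of the three formulas applies one and the same word to both coordinates of a pair already known
to lie in $C$. The first applies $\eta[..t(u)]$ to $(u,v)$. The second applies
$(\eta[..t(x)])^{-1}$, then $\pi_i$, then $\eta[..t(y)]$ to $(h(x),\sigma(h(x)))$. The third applies
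$(\eta[..t(x)])^{-1}$ to $(h(x),\sigma(h(x)))$. This proves (b).

Finally, assume that the navigation is healthy and take a path from $u$ to any $x\in U$. The homes
of its consecutive nodes are equal or adjacent in $Q$. Thus $h(x)$ and $h(u)$ lie in the same tree of
$F$, and $\sigma(x)$ is defined.
\end{proof}

\section{Answering Queries}\label{sec:queries}

\subsection{The Test}

At initialization we also draw $m=8k/p$ probes $w^{(1)},\dots,w^{(m)}$, independently of each other
and of everything else. We maintain an index for each of them. The query is given as
Algorithm~\ref{alg:covers}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{$\covers$}{$u,v$}
\State search from $u$ until $r$ nodes are found or $\comp(u)$ is exhausted
\If{$|\comp(u)|<r$}
  \State \Return the answer found by direct verification
\EndIf
\State construct $\sigma$ as in Lemma~\ref{lem:section}
\For{$j=1$ \textbf{to} $m$}
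  \For{each of $\lceil64n/(pr)\rceil$ fresh, uniformly random nodes $x\in V$}
    \If{$\sigma(x)$ and $\sigma(x\cdot w^{(j)})$ are defined \textbf{and}
        $\sigma(x\cdot w^{(j)})\ne\sigma(x)\cdot w^{(j)}$}
      \State \Return \textbf{false}
    \EndIf
  \EndFor
\EndFor
\State \Return \textbf{true}
\EndFunction
\end{algorithmic}
\caption{Test whether there is a homomorphism from $u$ to $v$.}
\label{alg:covers}
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:covers} runs in $\Ot(n/r)$ worst-case time, and its negative answers are always
correct. After any fixed sequence of polynomially many updates, its answer to a fixed query is
correct w.h.p.
\end{lemma}

\begin{proof}
The initial search takes $\Ot(r)$ time, which is $\Ot(n/r)$ because $r\le\sqrt n$. If $\comp(u)$ is
not large, we extend $u\mapsto v$ along the search tree and check all $d\,|\comp(u)|$ equations that
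define a homomorphism. This gives the exact answer within the same time. Otherwise we construct
$\sigma$ and inspect $\Ot(n/r)$ nodes, each in $\Ot(1)$ time by Lemmas~\ref{lem:index}
and~\ref{lem:section}.

Suppose that the algorithm returns \textbf{false} because of a node $x$ and a probe $w$. Then
$(x\cdot w,\sigma(x\cdot w))$ and $(x\cdot w,\sigma(x)\cdot w)$ are distinct elements of one fiber
of $C$. By Lemma~\ref{lem:fibers}, there is no homomorphism.

It remains to bound the probability of returning \textbf{true} when there is no homomorphism. The
updates of $Q$ are determined by the fixed sequence of swaps, $Z$ and $\eta$. They are therefore
independent of the random bits used for $F$. By Theorem~\ref{thm:kkm} and Lemma~\ref{lem:homes}, the
navigation is healthy w.h.p. Condition on any outcome of $Z$, $\eta$ and the bits used for $F$ for
which it is healthy. This fixes the section $\sigma$ and leaves the distribution of the probes
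unchanged.

Let $U=\comp(u)$ and $S=\{(x,\sigma(x)):x\in U\}$. By Lemma~\ref{lem:fibers}, all fibers have size
at least $2$, so $r\le|U|=|S|\le|C|/2$. A word $w$ moves $(x,\sigma(x))$ out of $S$ exactly when $x$
is a witness for $\sigma$ and $w$. By Lemma~\ref{lem:probe}, each probe has more than $pr/64$
witnesses with probability at least $p/4$. When this happens, the sample drawn for that probe
contains a witness with probability at least $1-1/e>1/2$. The $m$ rounds are independent, so they
all fail with probability at most $(1-p/8)^m\le e^{-k}$.
\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:main}
Let $d$ be polylogarithmic in $n$, and let $1\le r\le\sqrt n$ be an integer. Any $d$ permutations of
$n$ nodes can be preprocessed in $\Ot(nr^2)$ time into a data structure of size $\Ot(nr^2)$ that
supports $\swap$ in $\Ot(r^2)$ time, and $\covers$ and $\equal$ in $\Ot(n/r)$ time. The bounds hold
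in the worst case. Negative answers are always correct. In any sequence of polynomially many
operations, all answers are correct w.h.p., even if the operations depend on earlier answers.

In particular, for $r=\lfloor n^{1/3}\rfloor$ every operation takes $\Ot(n^{2/3})$ time.
\end{theorem}

\begin{proof}
We store the permutations and their inverses, the objects of Lemma~\ref{lem:graph}, and
$m=\Ot(1)$ indices of words of length at most $4r^2$. The time and space bounds follow from
Lemmas~\ref{lem:index}, \ref{lem:graph} and~\ref{lem:test}, together with Fact~\ref{fact:both}.

Consider an adversary that chooses operations based on earlier answers, and fix its random bits. Let
the \emph{ideal} sequence be the one that it issues when all its queries are answered correctly. This
sequence does not depend on our random choices. By Lemma~\ref{lem:test} and a union bound, w.h.p.\ we
answer all queries of the ideal sequence correctly. In that event, by induction on the number of
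operations, the actual sequence coincides with the ideal one.
\end{proof}

A positive answer also provides the homomorphism. W.h.p.\ it equals $\sigma$, or it has been computed
explicitly, so it can be evaluated at any node in $\Ot(1)$ time until the next update.

\section{Applications}\label{sec:applications}

\subsection{Records with Labels and Null Pointers}

Consider $n$ records, each with an $O(\log n)$-bit label and $d=O(1)$ pointer fields. A field may be
null. We call the records \emph{reversible} if, at all times and for every $i$, no two of them point
to the same record through field $i$. Components are taken with respect to pointers followed in
either direction. An isomorphism has to preserve labels and all fields, including null ones.

\begin{corollary}\label{cor:records}
For every integer $1\le r\le\sqrt n$, reversible records can be maintained so that setting a pointer,
clearing a pointer and changing a label take $\Ot(r^2)$ time, while $\equal$ takes $\Ot(n/r)$ time.
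The remaining guarantees are those of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
We first remove null pointers. Replace a record $x$ by $2d$ \emph{ports}: an outgoing and an incoming
port for each field, numbered in a fixed order. A port is labeled with its number and with the label
of $x$. One permutation cycles through the ports of each record. A second one exchanges the $i$-th
outgoing port of $x$ with the $i$-th incoming port of $y$ whenever field $i$ of $x$ points to $y$, and
fixes all other ports. It is well defined by reversibility. Setting a null field or clearing a field
is a single $\swap$ of the second permutation. A label-preserving isomorphism of the ports maps the
ports of a record to the equally numbered ports of one record, and it maps paired ports to paired
ports and fixed ones to fixed ones. So these isomorphisms correspond exactly to the isomorphisms of
the records.

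Next we remove labels from a labeled structure. Replace each node $x$ by two nodes $(x,0)$ and
$(x,1)$, and let the old permutations act on the first coordinate. Add a permutation $\theta$ that
exchanges $(x,0)$ with $(x,1)$ for every $x$. For each bit position $j$, add a permutation $\theta_j$
that exchanges them if bit $j$ of the label of $x$ is $1$, and fixes both otherwise. We now have
$O(\log n)$ permutations. An old $\swap$ becomes two swaps, and a change of a label becomes
$O(\log n)$ swaps.

A label-preserving isomorphism $\varphi$ from $u$ to $v$ gives the isomorphism
$(x,b)\mapsto(\varphi(x),b)$ from $(u,0)$ to $(v,0)$. Conversely, any isomorphism from $(u,0)$ to
$(v,0)$ commutes with the old permutations and with $\theta$, so it has this form for some
isomorphism $\varphi$ from $u$ to $v$. It also maps the fixed points of each $\theta_j$ onto the fixed
points of $\theta_j$, which means that $\varphi$ preserves labels. It remains to apply
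Theorem~\ref{thm:main}.
\end{proof}

\subsection{Maps on Surfaces}

An \emph{oriented map} is a graph with a cyclic order of the half-edges around each vertex.
Equivalently, each of its components is cellularly embedded in a closed oriented surface. It is
described by two permutations of the half-edges: $\rho$ gives the next half-edge around the same
vertex, and $\alpha$ exchanges the two halves of each edge. A \emph{rooted map} is a connected map
with a distinguished half-edge. Isomorphisms of rooted oriented maps are, by definition, the
root-preserving bijections that commute with $\rho$ and $\alpha$.

\begin{corollary}\label{cor:maps}
A collection of oriented maps with at most $n$ edges in total can be maintained under inserting an
edge between any two corners, deleting an edge, contracting a non-loop edge, and splitting a vertex
along two of its corners. Each update, and each test whether two components rooted at given
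half-edges are isomorphic, takes $\Ot(n^{2/3})$ worst-case time. There is no restriction on the genus
or on the degrees. The remaining guarantees are those of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
We use $2n$ nodes and let the unused ones be fixed by both permutations. Every listed update changes
$O(1)$ values of $\rho$ and $\alpha$. Two permutations that differ at $c$ arguments are related by at
most $c$ swaps, since one $\swap$ corrects a wrong value without spoiling a correct one. The test is
$\equal$.
\end{proof}

The same proof covers unoriented and non-orientable maps, described by three involutions on their
flags and rooted at a flag. Labels on half-edges or flags are handled as in
Corollary~\ref{cor:records}.

\subsection{Subgroups of Free Groups}

The permutations $\pi_1,\dots,\pi_d$ define a right action on $V$ of the free group with generators
$g_1,\dots,g_d$. Let $H_u$ be the stabilizer of $u$. Every subgroup of finite index arises in this
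way, from the action on its cosets.

\begin{corollary}\label{cor:groups}
Within the bounds of Theorem~\ref{thm:main}, we can test whether $H_u\subseteq H_v$, whether
$H_u=H_v$, and whether $H_u$ is normal.
\end{corollary}

\begin{proof}
The fiber over $u$ in the pair structure of $u$ and $v$ is $\{(u,v\cdot g):g\in H_u\}$. By
Lemma~\ref{lem:fibers}, $H_u\subseteq H_v$ is therefore equivalent to $\covers(u,v)$. By
Fact~\ref{fact:both}, $H_u=H_v$ is equivalent to $\equal(u,v)$. Finally,
$H_{\pi_i(u)}=g_i^{-1}H_ug_i$. Thus $H_u$ is normal if and only if $\equal(u,\pi_i(u))$ holds for
$i=1,\dots,d$.
\end{proof}

\end{document}
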